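\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Zee{\mathbb{Z}}
\def\Que{\mathbb{Q}}
\def\Cee{\mathbb{C}}
\def\Aff{\mathbb{A}}
\def\Pee{\mathbb{P}}
\def\LL{\mathbb{L}}
\def\KK{\widehat{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\Bun{\operatorname{Bun}}
\def\Km{\operatorname{Km}}
\def\Ker{\operatorname{Ker}}
\def\Sym{\operatorname{Sym}}
\def\Ind{\operatorname{Ind}}
\def\Lie{\operatorname{Lie}}
\def\ord{\operatorname{ord}}

\title{The Motivic Tamagawa Number of $G_2$\\
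Over an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $G$ be a simple and simply connected complex algebraic group, whose basic
invariant polynomials have degrees $d_1,\dots,d_r$, and let $C$ be a smooth
projective curve of genus $g$. The stack $\Bun_G(C)$ of principal $G$-bundles
over $C$ has a class $\{\Bun_G(C)\}$ in the ring $\KK$ obtained from the
Grothendieck ring of varieties by inverting the class $\LL$ of the affine line
and completing with respect to dimension. Behrend and Dhillon \cite{BD} proposed
the formula
\begin{equation}\tag{$*$}
\{\Bun_G(C)\}=\LL^{(g-1)\dim G}\prod_{i=1}^r Z(C,\LL^{-d_i}),
\qquad Z(C,t)=\sum_{n\geq 0}\{\Sym^nC\}t^n .
\end{equation}
The ratio of the two sides is the motivic Tamagawa number of $G$. If classes are
replaced by numbers of points over a finite field, then $(*)$ becomes Harder's
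theorem \cite{Harder} that the usual Tamagawa number is one. If they are replaced
by Hodge polynomials, it follows from work of Atiyah and Bott \cite{AB} and of
Teleman \cite{Teleman}. Behrend and Dhillon proved $(*)$ for $G=SL_n$. For
general $G$ they conjectured it modulo the \textsl{torsor relations}
$\{Y\}=\{X\}\{G\}$, one for each $G$-torsor $Y\to X$, and they proved this
version for $C=\Pee^1$. In the remark following the conjecture \cite[\S3]{BD},
they point out that $(*)$ is meaningful in $\KK$ itself, and leave open whether
it is true there. The purpose of this paper is to answer that question.

Earlier results point in both directions. Ekedahl \cite{EkApprox} showed that
some torsor relation fails in $\KK$ whenever $G$ is not special, that is,
whenever some $G$-torsor is not Zariski locally trivial. On the other hand, the
particular relation $\{BG\}\{G\}=1$, which is the analogue of $(*)$ for a point
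and which enters into the proof for $\Pee^1$, has been verified in $\KK$ for many
such groups: by Bergh \cite{Bergh} for $PGL_2$ and $PGL_3$, by Dhillon and Young
\cite{DY} and Talpo and Vistoli \cite{TV} for $SO_n$, and by Pirisi and Talpo
\cite{PT} for $G_2$, $Spin_7$ and $Spin_8$. As far as we know, the class of
$\Bun_G(C)$ in $\KK$ has not been determined for any simply connected,
non-special group and any curve of positive genus. We determine it for $G_2$ in
genus one, and find that it is not given by $(*)$.

\begin{main} Let $E$ be a complex elliptic curve, let $\Km(E\times E)$ be the
smooth Kummer surface of $E\times E$, and set
$$\delta(E)=\{\Km(E\times E)\}-16\LL-(\LL+1)^2-(\{E\}-\LL-1)^2 .$$
Then, in $\KK$,
$$\{\Bun_{G_2}(E)\}=Z(E,\LL^{-2})\,Z(E,\LL^{-6})
+\frac{\LL^2}{(\LL+1)(\LL^2+1)(\LL^3+1)}\,\delta(E),$$
and the last term is nonzero. Thus $(*)$ is false for $G_2$ and every elliptic
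curve.
\end{main}

The formula cannot be repaired by using the zeta function in some other way: we
shall show that $\{\Bun_{G_2}(E)\}$ is not in the closed subring of $\KK$
generated by $\LL^{\pm1}$ and the symmetric powers of $E$. We stress that the
theorem does not contradict the conjecture modulo torsor relations. It shows that
the relations cannot be dropped, even for a group with $\{BG\}\{G\}=1$.

Here is where the Kummer surface comes from. Let $T$ be a maximal torus of $G$,
with coroot lattice $\Lambda$ and Weyl group $W$. The stack of semistable bundles
over $E$ is an elliptic version of the stacks $[\Lie G/G]$ and $[G/G]$. In the
role of the adjoint quotient it has the moduli space $(E\otimes\Lambda)/W$, a
weighted projective space \cite{Loo, Laszlo, FM}. Over a dense open subset of
this space, the stack is the classifying stack of a family of tori with monodromy
$W$. For $G_2$ this family has a resolution by permutation tori, and so the class
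of the open stratum is a linear combination of the classes of quotients by
subgroups $\Gamma$ of $W$. Point counts and Hodge numbers depend only on the
virtual representation of $W$ defined by this combination. The class in $\KK$
retains more of the corresponding element of the Burnside ring. If $\Gamma$ is a
nontrivial group of rotations, then $(E\otimes\Lambda)/\Gamma$ is birational to a
K3 surface. Of the three such groups, those of order $3$ and $6$ turn out to have
coefficient zero, while $\{\pm1\}$ does not.

The use of the Burnside ring to compute classes of tori is due to R\"okaeus
\cite{Rok} and was developed by Bergh \cite{Bergh}. Scavia \cite{Scavia} used
resolutions by permutation tori to find, over a field with a biquadratic
extension, a torus $T$ with $\{BT\}\{T\}\neq 1$. Over $\Cee$ there is no Galois
action with which to detect $\delta(E)$, and we use integral Hodge structures
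instead. Invariants of this kind go back to Ekedahl \cite{EkStacks}. They were
applied to K3 surfaces by Efimov \cite{Efimov} and by Meinsma \cite{Meinsma}, who
uses the same gluing group of algebraic and transcendental classes as we do.

The paper has four sections. Section 1 sets up the calculus of Burnside classes.
In Section 2 we compute the class of the classifying stack of the normalizer of
$T$ in $G_2$, and treat the other subgroups which occur as centralizers. In
Section 3 we combine this with the Jordan decomposition of semistable bundles, in
the form given by Fr\u{a}\c{t}il\u{a}, Gunningham and Li \cite{FGL}, to obtain
the formula. Section 4 proves that $\delta(E)\neq0$ and draws the consequences.

Our method is tied to genus one and to the resolution of the torus of $G_2$. We
do not know the class of $\Bun_{G_2}(C)$ in higher genus, nor whether $(*)$ fails
for some curve whenever $G$ is not special.

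\section{Classes of stacks and the Burnside ring}

This section contains the formal rules by which we compute. They are known in
various forms \cite{BD, EkStacks, Rok, Bergh}, and we include short proofs of the
relative versions that we need.

\subsection{Generalities on the Grothendieck ring}

We work over $\Cee$. The ring $\KK$ is the completion of
$K_0(\mathrm{Var})[\LL^{-1}]$ with respect to the subgroups $F^m$ generated by
the elements $\{X\}\LL^{-n}$ with $\dim X-n\leq -m$. It is an algebra over
$$\cR=\Zee((\LL^{-1})).$$
Apart from $\Bun_G(E)$, every stack will be algebraic, of finite type, and with
affine stabilizers. Such a stack $\cX$ is stratified by quotients $[X/GL_n]$
\cite[3.5.9]{Kresch}, and its class $\{\cX\}$ is the sum of the corresponding
elements $\{X\}/\{GL_n\}$. The class of $\Bun_G(E)$ is the convergent sum of the
classes of its Harder--Narasimhan strata \cite[\S\S2, 3]{BD}.

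\begin{lemma}\label{fibers} Suppose that $\cX\to\cZ$ and $\cX'\to\cZ$ have
isomorphic fibers over every point of $\cZ$ with values in a field. Then
$\{\cX\}=\{\cX'\}$.
\end{lemma}
\begin{proof} We may assume that $\cZ=[Z/GL_n]$. Pulling back to $Z$ multiplies
both classes by the unit $\{GL_n\}$, so we may assume that $\cZ$ is a variety. An
isomorphism over a generic point extends over an open set, and we conclude by
noetherian induction.
\end{proof}

Thus a bundle of affine spaces with affine linear transition maps, of relative
dimension $n$, multiplies the class by $\LL^n$. Likewise an $SL_n$-torsor
multiplies it by $\{SL_n\}$, and a gerbe banded by a vector bundle of rank $n$
multiplies it by $\LL^{-n}$. If $U$ is unipotent, its lower central series
exhibits $BR\to B(R\ltimes U)$ as a tower of affine bundles, so that
\begin{equation}\label{unip}
\{B(R\ltimes U)\}=\LL^{-\dim U}\{BR\}.
\end{equation}
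Since $B\mu_n=[\Cee^*/\Cee^*]$ for the action of weight $n$, we have
$\{B\mu_n\}=1$. We shall also use the known values
\begin{equation}\label{known}
\{BS_3\}=1,\qquad \{BSO_4\}=\{SO_4\}^{-1},\qquad \{BG_2\}=\{G_2\}^{-1},
\end{equation}
proved in \cite{EkFinite}, \cite{TV} and \cite{PT} respectively. All of these lie
in $\cR$.

\subsection{Burnside classes}

Let $\Gamma$ be a finite group. Its Burnside ring $\Omega(\Gamma)$ is the
Grothendieck ring of finite $\Gamma$-sets. It has the basis $\Gamma/\Gamma'$,
where $\Gamma'$ runs over the subgroups up to conjugacy. Counting the points
fixed by $\Gamma'$ defines a ring homomorphism
$\varphi_{\Gamma'}\colon\Omega(\Gamma)\to\Zee$, the \textsl{mark} at $\Gamma'$.
We put $\Omega_{\cR}(\Gamma)=\Omega(\Gamma)\otimes\cR$ and extend the marks
$\cR$-linearly. A monic polynomial in $\Omega(\Gamma)[\LL]$ is a unit of
$\Omega_{\cR}(\Gamma)$.

For a morphism $\cZ\to B\Gamma$, define an $\cR$-linear map
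$\int_{\cZ}\colon\Omega_{\cR}(\Gamma)\to\KK$ by
$$\int_{\cZ}S=\{\cZ\times_{B\Gamma}[S/\Gamma]\}$$
for every finite $\Gamma$-set $S$. For example, if $\cZ=[Y/\Gamma]$, then
$\int_{\cZ}\Gamma/\Gamma'=\{[Y/\Gamma']\}$.

\begin{defn} A stack $\cV\to B\Gamma$ \textsl{has Burnside class}
$\omega\in\Omega_{\cR}(\Gamma)$ if
$$\{\cZ\times_{B\Gamma}\cV\}=\int_{\cZ}\omega$$
for every $\cZ\to B\Gamma$. A $\Gamma$-variety $V$ has Burnside class $\omega$ if
$[V/\Gamma]$ does.
\end{defn}

Burnside classes can be added and subtracted along invariant stratifications, and
a linear representation of dimension $n$ has Burnside class $\LL^n$. Suppose that
$\cV$ has Burnside class $\omega$. Applying the definition to
$\cZ\times_{B\Gamma}[S/\Gamma]$ and using linearity, we get
\begin{equation}\label{fubini}
\int_{\cZ\times_{B\Gamma}\cV}\omega'=\int_{\cZ}\omega\omega'
\qquad\text{for all }\omega'\in\Omega_{\cR}(\Gamma).
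\end{equation}
In particular, Burnside classes multiply under fiber products over $B\Gamma$.
Finally, if $\Gamma'\subseteq\Gamma$ and $\cV\to B\Gamma'$ has Burnside class
$\omega$, then $\cV\to B\Gamma$ has Burnside class
$\Ind_{\Gamma'}^{\Gamma}\omega$. This is the definition applied to
$\cZ\times_{B\Gamma}B\Gamma'$.

\subsection{Permutation tori}

\begin{lemma}\label{perm} Let $S$ be a finite $\Gamma$-set. Then $(\Cee^*)^S$ has
a Burnside class $r_S\in\Omega(\Gamma)[\LL]$ which is monic of degree $\#S$, and
$$\varphi_{\Gamma'}(r_S)=\prod_O(\LL^{\#O}-1),$$
where $O$ runs over the orbits of $\Gamma'$ on $S$.
\end{lemma}
\begin{proof} We argue by induction on $\#S$, for all groups at once. Stratify
$\Cee^S$ according to the set $J\subseteq S$ of nonzero coordinates, and let
$\Gamma_J$ be the stabilizer of $J$. Then $(\Cee^*)^S$ has the Burnside class
$$r_S=\LL^{\#S}-\sum_J\Ind_{\Gamma_J}^{\Gamma}r_J,$$
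where $J$ runs over representatives of the $\Gamma$-orbits of proper subsets. By
the inductive hypothesis, the mark of the sum at $\Gamma'$ is the sum of
$\prod_{O\subseteq J}(\LL^{\#O}-1)$ over all proper $\Gamma'$-invariant subsets
$J$. Now expand $\LL^{\#S}=\prod_O\big(1+(\LL^{\#O}-1)\big)$.
\end{proof}

\begin{lemma}\label{divide} Let $R=(GL_n)^S$, with $\Gamma$ permuting the
factors, and let $V$ be a variety with an action of $R\rtimes\Gamma$. Suppose
that the $\Gamma$-varieties $V$ and $R$ have Burnside classes $\omega$ and $r$,
and that $r$ is a unit. Then $\cV=[V/(R\rtimes\Gamma)]$ has Burnside class
$\omega/r$.
\end{lemma}
\begin{proof} The stack $[R/\Gamma]$ is a group scheme over $B\Gamma$, the Weil
restriction of $GL_n$ along $[S/\Gamma]\to B\Gamma$, and $[V/\Gamma]\to\cV$ is a
torsor under it. By Hilbert's Theorem 90, this torsor is trivial over every
field. Taking all products over $B\Gamma$, and using (\ref{fubini}) and
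Lemma~\ref{fibers}, we find
$$\{\cZ\times\cV\}=\int_{\cZ\times\cV\times[R/\Gamma]}r^{-1}
=\int_{\cZ\times[V/\Gamma]}r^{-1}=\int_{\cZ}\omega r^{-1}.$$
\end{proof}

\section{The normalizer of a maximal torus}

From now on $G$ is of type $G_2$, $T$ is a maximal torus, $\Lambda$ is its
cocharacter lattice, $N$ is its normalizer, and $W=N/T$, a dihedral group of
order $12$. In this section we find a Burnside class for $BN\to BW$ and compute
three of its coefficients.

\subsection{A resolution of the coroot lattice}

The long roots define a subgroup $SL_3\subseteq G$ with maximal torus $T$.
Accordingly $W=S_3\times\{\pm1\}$, where $S_3$ is the Weyl group of $SL_3$. Each
pair of opposite roots defines a Levi subgroup isomorphic to $GL_2$. In both
cases we identify $T$ with the diagonal matrices.

\begin{lemma}\label{split} Let $H$ be one of these subgroups $SL_3$ or $GL_2$.
There is an element $\sigma\in N$ of order two, lying over $-1\in W$, which acts
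on $H$ by $h\mapsto{}^th^{-1}$. Moreover $N\cong T\rtimes W$.
\end{lemma}
\begin{proof} Since $G$ is the full automorphism group of its Lie algebra, a
Chevalley involution is an element $\sigma$ of $N$ of order two which inverts
$T$. Every element of $T\sigma$ then has order two. The element $\sigma$
normalizes $H$, and its action differs from $h\mapsto{}^th^{-1}$ by an
automorphism which is the identity on $T$, that is, by conjugation by an element
of $T$. Changing $\sigma$ within $T\sigma$ gives the first statement. Now take
$H=SL_3$. The matrices $(\det w)w$, for $w$ a permutation matrix, form a subgroup
$S_3$ of $SO_3\cap N$. It commutes with $\sigma$, and
$S_3\times\langle\sigma\rangle$ maps isomorphically to $W$.
\end{proof}

Let $P$ be the set of three elements on which $W$ acts through $S_3$, and let $Q$
be the set of two elements on which $W$ acts through $\{\pm1\}$.

\begin{proposition}\label{BN} The stack $BN\to BW$ has the Burnside class
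$$b=\frac{r_P\,r_Q}{(\LL-1)\,r_{P\times Q}}.$$
\end{proposition}
\begin{proof} As a $W$-module, $\Lambda$ is the tensor product of the kernels of
the sum maps $\Zee^P\to\Zee$ and $\Zee^Q\to\Zee$. In other words, it is the
lattice of integer matrices indexed by $P\times Q$ whose row and column sums
vanish. Hence there is an exact sequence of $W$-modules
$$0\to\Lambda\to\Zee^{P\times Q}\to\Zee^P\oplus\Zee^Q\to\Zee\to0,$$
in which the last map is the difference of the two sums. This map sends the
invariant vector $(1,1,1;1,1)$ to $3-2=1$, so it splits equivariantly. Passing to
tori, we obtain an equivariant exact sequence $1\to T\to R\to T'\to1$ with
$R=(\Cee^*)^{P\times Q}$, and an equivariant isomorphism
$T'\times\Cee^*\cong(\Cee^*)^P\times(\Cee^*)^Q$, where $W$ acts trivially on the
factor $\Cee^*$ on the left. Thus $T'$ has the Burnside class $r_Pr_Q/(\LL-1)$.
The group $R\rtimes W$ acts transitively on $T'$, with stabilizer
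$T\rtimes W\cong N$. So $BN=[T'/(R\rtimes W)]$, and Lemma~\ref{divide} applies.
\end{proof}

\subsection{The coefficients of the rotation subgroups}

Write $b=\sum_\Gamma b_\Gamma\cdot W/\Gamma$ with $b_\Gamma\in\cR$, the sum being
over conjugacy classes of subgroups. Let $C_2=\{\pm1\}$, $C_3$ and $C_6$ be the
nontrivial groups of rotations in $W$. Let $S_3'$ be the nonabelian subgroup of
order $6$ other than $S_3$, and let $V_4$ denote any of the three subgroups of
order $4$. By Lemma~\ref{perm}, the marks of $b$ can be read off from the lengths
of the orbits on $P$, $Q$ and $P\times Q$. Those which we need are in
Table~\ref{marks}.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c|c||}
\hline
$\Gamma$ & $P$ & $Q$ & $P\times Q$ & $\varphi_\Gamma(b)$\\
\hline\hline
$C_2$ & $1,1,1$ & $2$ & $2,2,2$ & $(\LL+1)^{-2}$\\ \hline
$V_4$ & $1,2$ & $2$ & $2,4$ & $(\LL^2+1)^{-1}$\\ \hline
$C_3$, $S_3$ & $3$ & $1,1$ & $3,3$ & $(\LL^2+\LL+1)^{-1}$\\ \hline
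$C_6$, $S_3'$, $W$ & $3$ & $2$ & $6$ & $(\LL^2-\LL+1)^{-1}$\\
\hline
\end{tabular}
\caption{Orbit lengths and marks}\label{marks}
\end{table}

\begin{proposition}\label{coeffs} We have $b_{C_3}=b_{C_6}=0$, and $b_{C_2}$ is
the unit
$$c=\frac{\LL^2}{(\LL+1)(\LL^2+1)(\LL^3+1)}$$
of $\cR$.
\end{proposition}
\begin{proof} If $\Gamma$ is normal in $W$, the coefficient of $W/\Gamma$ in a
$W$-set is the number of points with stabilizer exactly $\Gamma$, divided by
$\#(W/\Gamma)$. This number is obtained from the marks by M\"obius inversion over
the subgroups of $W/\Gamma$. For $\Gamma=C_6$, $C_3$, $C_2$ the quotient is
$\Zee/2$, $(\Zee/2)^2$, $S_3$. Abbreviating $\varphi_\Gamma(b)$ to
$\varphi_\Gamma$, we get
\begin{align*}
2b_{C_6}&=\varphi_{C_6}-\varphi_W,\\
4b_{C_3}&=\varphi_{C_3}-\varphi_{S_3}-\varphi_{S_3'}-\varphi_{C_6}+2\varphi_W,\\
6b_{C_2}&=\varphi_{C_2}-3\varphi_{V_4}-\varphi_{C_6}+3\varphi_W .
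\end{align*}
By the table, the first two expressions vanish and the third is
$$\frac1{(\LL+1)^2}-\frac3{\LL^2+1}+\frac2{\LL^2-\LL+1}
=\frac{6\LL^2}{(\LL+1)^2(\LL^2+1)(\LL^2-\LL+1)}=6c.$$
\end{proof}

\subsection{The other centralizers}

For a connected reductive group $H$, let $\cN_H$ be the nilpotent cone in
$\Lie H$. For the subgroups $H$ which properly contain $T$, qualitative
statements will be enough.

\begin{lemma}\label{rankone} Let $H\cong GL_2$ be a Levi subgroup containing $T$.
Then $N_G(H)/H$ has order two, and $[\cN_H/N_G(H)]$ has a Burnside class in
$\Omega_{\cR}(\Zee/2)$.
\end{lemma}
\begin{proof} The stabilizer in $W$ of a pair of opposite roots is generated by
the corresponding reflection and $-1$. Hence
$N_G(H)=GL_2\rtimes\langle\sigma\rangle$, with $\sigma$ as in Lemma~\ref{split}.
Let $q\in\Omega(\Zee/2)$ be the free orbit $Q$. There are two nilpotent orbits.

The zero orbit contributes $BN_G(H)$. Let $R=GL_2\times GL_2$ act on $V=GL_2$ by
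$(g,h)\cdot m=g\,m\,{}^th$, and let $\Zee/2$ exchange the factors of $R$ and
transpose $m$. The action of $R\rtimes\Zee/2$ is transitive, and the stabilizer
of the identity matrix is $GL_2\rtimes\langle\sigma\rangle$. The complement of
$V$ in the space of matrices is $m_{11}m_{22}=m_{12}m_{21}$. Separating the cases
$m_{11}\neq0$ and $m_{11}=0$, we see that $V$ has the Burnside class
$$\LL^4-(\LL-1)\LL^2-\LL\big(1+(\LL-1)q\big).$$
The Bruhat cells of $GL_2$ are $(\Cee^*)^2\times\Aff^1$ and
$(\Cee^*)^2\times\Aff^2$, so $R$ has the monic Burnside class
$r_Q^2(\LL^4+\LL^2)+(\LL-1)^4\LL^3q$. By Lemma~\ref{divide}, $BN_G(H)$ has a
Burnside class.

For the regular orbit, let
$w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The element
$w\sigma$ centralizes $SL_2$, inverts the center of $GL_2$, and has square $-1$.
So the stabilizer of a regular nilpotent element is $\mathbb{G}_a\times N_1$,
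where $N_1$ is isomorphic to the normalizer of a maximal torus in $SL_2$. Now
$BN_1$ is the quotient by $SL_2\times\Zee/2$ of the variety of ordered pairs of
distinct points of $\Pee^1$. This variety has the Burnside class
$(\LL^2+q\LL+1)-(\LL+1)$. Dividing by $\LL\{SL_2\}$ gives a Burnside class for
$B(\mathbb{G}_a\times N_1)$.
\end{proof}

\begin{lemma}\label{ranktwo} If $H$ is $G_2$, $SO_4$, $SL_3$ or $GL_2$, then
$\{[\cN_H/H]\}\in\cR$.
\end{lemma}
\begin{proof} The class is the sum of $\{BZ_H(e)\}$ over the nilpotent orbits. By
(\ref{unip}), only the reductive quotients of the centralizers matter. For $G_2$
these are $G_2$, $SL_2$, $SL_2$, $S_3$, $1$ \cite[\S13.1]{Carter}. For $SO_4$
they are $SO_4$, $SL_2$, $SL_2$, $\mu_2$; for $SL_3$ they are $SL_3$, $\Cee^*$,
$\mu_3$; and for $GL_2$ they are $GL_2$, $\Cee^*$. Each of these groups is
special, or cyclic, or covered by (\ref{known}).
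\end{proof}

\section{The class of the stack of $G$-bundles}

Fix an elliptic curve $E$, and set $A=E\otimes\Lambda\cong E\times E$ and
$$\cP=\cR+\cR\{E\}+\cR\{E\}^2\subseteq\KK.$$
We first compute $\{\Bun_G(E)\}$ modulo $\cP$. The remaining ambiguity is then
removed by the Hodge polynomial. Since $\Sym^nE$ is a Zariski locally trivial
$\Pee^{n-1}$-bundle over $E$ for $n\geq1$,
\begin{equation}\label{zeta}
Z(E,t)=1+\frac{\{E\}\,t}{(1-t)(1-\LL t)},
\end{equation}
and so the right side of $(*)$, which here is $Z(E,\LL^{-2})Z(E,\LL^{-6})$, lies
in $\cP$.

\subsection{Quotients of $E\otimes\Lambda$}

A root $\alpha$ defines a homomorphism $A\to E$. The associated Levi subgroup is
$GL_2$, so there is an isomorphism $A\cong E\times E$ under which $\alpha$ is the
difference map and the reflection in $\alpha$ exchanges the factors. In
particular $\Ker\alpha\cong E$ is the fixed locus of this reflection. Let $A_T$
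be the complement in $A$ of the six curves $\Ker\alpha$.

\begin{lemma}\label{quotients} For every subgroup $\Gamma$ of $W$,
$\{[A_T/\Gamma]\}\equiv\{A/\Gamma\}$ modulo $\cP$. If $\Gamma$ is not $C_2$,
$C_3$ or $C_6$, then $\{A/\Gamma\}\in\cP$.
\end{lemma}
\begin{proof} The stabilizer of a point of $A_T$ contains no reflection, and so
is a cyclic group of rotations. It is trivial for all but finitely many points.
As $\{B\mu_n\}=1$, the stack $[A_T/\Gamma]$ and the variety $A_T/\Gamma$ have the
same class. The stabilizer of the curve $\Ker\alpha$ acts on it through $\pm1$.
Hence the complement of $A_T/\Gamma$ in $A/\Gamma$ is a union of curves
birational to $E$ or $\Pee^1$, and its class is in $\cP$. This proves the first
statement.

If $\Gamma$ is trivial or is generated by one reflection, then $A/\Gamma$ is
$E\times E$ or $\Sym^2E$. In the remaining cases, $\Gamma$ is the Weyl group of a
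root system of type $A_1\times A_1$, $A_2$ or $G_2$ whose coroot lattice
$\Lambda'$ has finite index in $\Lambda$. Then $A/\Gamma$ is dominated by
$(E\otimes\Lambda')/\Gamma$, which is $\Pee^1\times\Pee^1$, $\Pee^2$ or a
weighted projective plane \cite{Loo}. By Castelnuovo's theorem, $A/\Gamma$ is a
rational surface. It has quotient singularities, so the exceptional fibers of a
resolution are trees of smooth rational curves. Therefore
$\{A/\Gamma\}\in\Zee[\LL]$.
\end{proof}

\subsection{Semistable bundles}

Let $\cM\subseteq\Bun_G(E)$ be the open substack of semistable bundles. For
$a\in A$, the roots which vanish at $a$ form a closed subsystem. Let $H_a$ be the
connected reductive subgroup containing $T$ with this root system, and put
$A_H=\{a\in A: H_a=H\}$. For $H=T$ this agrees with our earlier notation. The
group $N_G(H)$ acts on $A_H$ through $W_H=N_G(H)/H$. We use the following result
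of Fr\u{a}\c{t}il\u{a}, Gunningham and Li \cite[\S1.1]{FGL}.

\begin{theorem}\label{jordan} The stack $\cM$ has a finite locally closed
partition, indexed by the conjugacy classes of the subgroups $H=H_a$, whose
pieces are
$$[(A_H\times\cN_H)/N_G(H)]=[A_H/W_H]\times_{BW_H}[\cN_H/N_G(H)].$$
The same description holds for semistable bundles of degree zero under any
connected reductive group. \qed
\end{theorem}

\begin{proposition}\label{semistable} $\{\cM\}\equiv c\,\{A/C_2\}$ modulo $\cP$.
\end{proposition}
\begin{proof} By Proposition~\ref{BN}, the piece corresponding to $H=T$ has class
$$\int_{[A_T/W]}b=\sum_\Gamma b_\Gamma\{[A_T/\Gamma]\}.$$
By Proposition~\ref{coeffs} and Lemma~\ref{quotients}, this is congruent to
$c\,\{A/C_2\}$. It remains to see that the other pieces have classes in $\cP$.

If $H$ has semisimple rank one, then $A_H$ is the complement of a finite set in a
copy of $E$, and $W_H=\Zee/2$ acts by $-1$. By Lemma~\ref{rankone}, the class of
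the piece is an $\cR$-linear combination of $\{A_H\}\in\{E\}+\Zee$ and
$\{[A_H/W_H]\}\in\LL+\Zee$.

The closed subsystems of rank two give $H=G_2$, $SO_4$ and $SL_3$, and for these
$A_H$ is finite. In the first two cases $W_H$ is trivial. In the third, $A_H$
consists of points of order $3$, and $W_H=\Zee/2$ acts on it freely by $-1$. So
each of these pieces is a finite union of copies of $[\cN_H/H]$, and
Lemma~\ref{ranktwo} applies.
\end{proof}

\subsection{Unstable bundles}

\begin{proposition}\label{unstable} $\{\Bun_G(E)\}-\{\cM\}\in\cP$.
\end{proposition}
\begin{proof} The Harder--Narasimhan strata of unstable bundles are indexed by a
proper standard parabolic subgroup $M\ltimes U$, with Levi factor $M$, together
with a degree $\lambda$ of $M$-bundles whose slope is positive on all the roots
of $U$. In characteristic zero, the stratum is the stack of
$(M\ltimes U)$-bundles whose associated $M$-bundle $\eta$ lies in the stack
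$\cM_M^\lambda$ of semistable $M$-bundles of degree $\lambda$
\cite{Behrend, Schieder}.

Choose an $M$-invariant central filtration of $U$ whose quotients
$\mathfrak{u}^j$ are irreducible representations of $M$. The vector bundles
$\mathfrak{u}^j(\eta)$ are semistable of positive degree. Hence
$H^1(E;\mathfrak{u}^j(\eta))=0$, and $h^0(E;\mathfrak{u}^j(\eta))$ is the degree.
The stratum is therefore a tower of gerbes over $\cM_M^\lambda$, banded by the
vector bundles with fibers $H^0(E;\mathfrak{u}^j(\eta))$. Its class is
$\LL^{-d}\{\cM_M^\lambda\}$, where $d$ is the sum of the degrees. Each value of
$d$ occurs for only finitely many strata.

The group $M$ is $T$ or $GL_2$, and tensoring with a line bundle changes the
degree of a rank two bundle by any even integer. So up to isomorphism there are
only three stacks $\cM_M^\lambda$, and it suffices to show that their classes lie
in $\cP$. For $M=T$ the stack is $E^2\times BT$. For $M=GL_2$ and odd degree it
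is $E\times B\Cee^*$ \cite{Atiyah}. For $M=GL_2$ and degree zero,
Theorem~\ref{jordan} divides it into
$$E\times[\cN_{GL_2}/GL_2]\qquad\text{and}\qquad
\big[(E^2-\Delta)/\big((\Cee^*)^2\rtimes\Zee/2\big)\big],$$
where $\Delta$ is the diagonal. The first class is in $\cR\{E\}$ by
Lemma~\ref{ranktwo}. By Lemma~\ref{divide}, with $V$ a point, the second is an
$\cR$-linear combination of $\{E\}^2-\{E\}$ and $\{\Sym^2E\}-\{E\}=\LL\{E\}$.
\end{proof}

\subsection{The formula}\label{formula}

The Hodge--Deligne polynomial extends to a continuous ring homomorphism $\chi$
from $\KK$ to the completion of $\Zee[u^{\pm1},v^{\pm1}]$ with respect to
decreasing total degree. It satisfies $\chi(\LL)=uv$ and
$\chi(\{E\})=(1-u)(1-v)$. The two sides of $(*)$ have the same image under
$\chi$. This is shown in \cite[\S4]{BD}, using Teleman's computation of the Hodge
structure on the cohomology of $\Bun_G$ \cite[Proposition 4.4]{Teleman}.

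The surface $\Km(E\times E)$ is obtained by resolving the sixteen nodes of
$A/C_2$, so the class defined in the introduction is
\begin{equation}\label{delta}
\delta(E)=\{A/C_2\}-(\LL+1)^2-(\{E\}-\LL-1)^2 .
\end{equation}

\begin{lemma}\label{hodge} The restriction of $\chi$ to $\cP$ is injective, and
$\chi(\delta(E))=0$.
\end{lemma}
\begin{proof} Suppose that $\chi$ kills $p_0+p_1\{E\}+p_2\{E\}^2$, with
$p_i\in\cR$. The terms $u^iv^j$ with $i-j=2$ add up to $u^2p_2(uv)$, so $p_2=0$.
The terms with $i-j=1$ then give $p_1=0$, and finally $p_0=0$. The rational
cohomology of $A/C_2$ is the even cohomology of $A$. Hence
$\chi(\{A/C_2\})=(1+uv)^2+(u+v)^2$, and the second statement follows from
(\ref{delta}).
\end{proof}

\begin{theorem}\label{mainformula}
$\{\Bun_G(E)\}=Z(E,\LL^{-2})\,Z(E,\LL^{-6})+c\,\delta(E)$.
\end{theorem}
\begin{proof} By Propositions~\ref{semistable} and \ref{unstable}, together with
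(\ref{zeta}) and (\ref{delta}), the difference of the two sides lies in $\cP$. It
is killed by $\chi$, and so it is zero by Lemma~\ref{hodge}.
\end{proof}

\section{The Kummer class}

The rational Hodge structures which make up $\delta(E)$ cancel. In this section
we show that the integral ones do not.

\subsection{An invariant of integral Hodge structures}

Let $V$ be a torsion free, polarizable integral Hodge structure of weight $2m$.
The rational Hodge structure $V_{\Que}$ is semisimple, so it is uniquely the
direct sum of a substructure of type $(m,m)$ and a substructure containing no
nonzero Hodge class. Let $V'$ and $V''$ be their intersections with $V$, and set
$$g(V)=\ord_2\,[V:V'\oplus V''].$$
This integer is additive in direct sums and is unchanged by Tate twists. For a
smooth projective variety $X$, define
$$\gamma(X)=\sum_m g\big(H^{2m}(X;\Zee)/\text{torsion}\big)\,t^m .$$

\begin{proposition}\label{gamma} The function $\gamma$ extends to a continuous
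additive map $\gamma\colon\KK\to\Zee((t^{-1}))$ such that
$\gamma(p(\LL)x)=p(t)\gamma(x)$ for all $p\in\cR$ and $x\in\KK$.
\end{proposition}
\begin{proof} By a theorem of Bittner \cite{Bittner}, the group
$K_0(\mathrm{Var})$ is generated by the smooth projective varieties, subject to
$\{\emptyset\}=0$ and $\{\widetilde X\}-\{D\}=\{X\}-\{Y\}$. Here $\widetilde X$
is the blowup of $X$ along a smooth subvariety $Y$, of codimension $e$ say, and
$D$ is the exceptional divisor. As integral Hodge structures,
$H^{2m}(\widetilde X)$ and $H^{2m}(D)$ are the direct sums of $H^{2m}(X)$ and
$H^{2m}(Y)$, respectively, with
$$\bigoplus_{i=1}^{e-1}H^{2m-2i}(Y)(-i).$$
So $\gamma$ respects the relations. From $\gamma(X\times\Pee^1)=(1+t)\gamma(X)$
we get $\gamma(\LL x)=t\gamma(x)$, and hence $\gamma$ extends to
$K_0(\mathrm{Var})[\LL^{-1}]$. The class of a variety of dimension $n$ is a
combination of classes of smooth projective varieties of dimension at most $n$.
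Thus $\gamma(F^m)\subseteq t^{-m}\Zee[t^{-1}]$, and $\gamma$ extends continuously
to $\KK$. Linearity over $\cR$ follows by continuity.
\end{proof}

\subsection{Nonvanishing of the correction term}

\begin{proposition}\label{nonzero} We have $\gamma(\delta(E))=2t$ if $E$ has
complex multiplication, and $\gamma(\delta(E))=3t$ otherwise. In particular, no
nonzero element of $\cR$ annihilates $\delta(E)$.
\end{proposition}
\begin{proof} The even cohomology of a point or a curve consists of Hodge
classes, so $\gamma$ vanishes on $\cR+\cR\{E\}$. Therefore
$\gamma(\delta(E))=\gamma(\Km(A))-\gamma(A)$.

Let $X$ be either of these surfaces. Then $V=H^2(X;\Zee)$ is a unimodular
lattice, $V'$ is the N\'eron--Severi lattice, and $V''$ is its orthogonal
complement, the transcendental lattice $T_X$. By unimodularity,
$[V:V'\oplus V'']=|\det T_X|$. The lattice $T_{\Km(A)}$ is isometric to $T_A$
with its form multiplied by $2$ \cite[Proposition 4.3]{Morrison}. Hence
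$\det T_{\Km(A)}=2^s\det T_A$, where $s$ is the rank of $T_A$, and
$\gamma(\delta(E))=st$. Finally $s=6-\rho$, where the Picard number $\rho$ of
$E\times E$ is $4$ if $E$ has complex multiplication and $3$ if not.
\end{proof}

Theorem~\ref{mainformula} and Proposition~\ref{nonzero} together prove the
theorem of the introduction. Extension of scalars is a continuous ring
homomorphism compatible with both sides of $(*)$, so we also have:

\begin{corollary} Let $C$ be a smooth projective curve of genus one over a
subfield $k$ of $\Cee$. Then $(*)$ fails in the completed Grothendieck ring of
$k$-varieties for $C$ and the split group of type $G_2$. \qed
\end{corollary}

\subsection{Other formulas and other rings}

\begin{corollary} The class $\{\Bun_G(E)\}$ does not lie in the closure of the
subring of $\KK$ generated by $\LL^{\pm1}$ and the classes $\{\Sym^nE\}$.
\end{corollary}
\begin{proof} Put $h=\{E\}-\LL-1$. By (\ref{zeta}), the subring in question is
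$\Zee[\LL^{\pm1},h]$. Its closure contains $\cP$ and $c^{-1}$. If it contained
$\{\Bun_G(E)\}$, then by Theorem~\ref{mainformula} the class $\delta(E)$ would be
the limit of a sequence $x_n$ in this subring.

Give $\LL^ih^j$ the weight $w=2i+j$. The elements $\chi(\LL^ih^j)=(uv)^i(-u-v)^j$
are linearly independent, and each is homogeneous of degree equal to its weight.
Since $\chi(x_n)\to0$, for each fixed $w$ the expansion of $x_n$ has no term of
weight $w$ once $n$ is large. On the other hand, the K\"unneth formula shows that
$\gamma(h^j)=g(H^1(E;\Zee)^{\otimes j})\,t^{j/2}$ for $j$ even and
$\gamma(h^j)=0$ for $j$ odd. So only terms of weight $2$ contribute to the
coefficient of $t$ in $\gamma(x_n)$. This coefficient therefore vanishes for
large $n$, which contradicts Proposition~\ref{nonzero}.
\end{proof}

\begin{remark} Since $c$ is a unit, a ring homomorphism out of $\KK$ makes $(*)$
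true for $G_2$ and $E$ exactly when it kills $\delta(E)$. In particular, the
conjecture of \cite{BD} in this case is equivalent to the statement that
$\delta(E)$ lies in the ideal of torsor relations. We do not address that
statement here.
\end{remark}

\begin{remark} The invariant $\gamma$ is an additive function of Chow motives
with integer coefficients, so $\delta(E)$ is still nonzero in their Grothendieck
ring. It vanishes once $2$ is inverted in the coefficients of the
correspondences. Indeed, the motive of $\Km(A)$ is then the $C_2$-invariant part
of the motive of the blowup of $A$ at its sixteen points of order dividing two,
and this has class $(\LL+1)^2+h^2+16\LL$. Thus the failure of $(*)$ is
concentrated at $2$, the only torsion prime of $G_2$.
\end{remark}

\end{document}
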